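\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Gaussian shadow vectors and convergence of Ritz values\\ in the two-sided Lanczos process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-sided Lanczos process approximates eigenvalues of a non-Hermitian matrix $A$ using three-term recurrences, a starting vector $b$, and an auxiliary \emph{shadow vector} $u$. For Hermitian matrices and $u=\bar b$, the Kaniel--Paige theory bounds the error in advance by the square of a polynomial approximation error. We take up the problem of proving such a bound in the non-Hermitian case, where the known estimates contain uncontrolled quantities generated by the process itself.

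Our main result solves this problem for diagonalizable matrices when $u$ is Gaussian. For every $b$ and every eigenvalue $\lambda$, interior ones included, once the quantity $\min_q\|(A-\lambda)q(A)^2b\|$ is small it determines the error of the nearest Ritz value at step $k$, from above and from below. The minimum is over polynomials of degree less than $k$ with $q(\lambda)=1$. The factors lost are polynomial in $k$, the eigenvector condition number, and the inverse failure probability, and do not depend on the dimension. The proof rests on a stability theorem for random Hankel forms, which also gives an a priori bound for the biconjugate gradient method.
\end{abstract}

\section{Introduction}

Krylov subspace methods are the standard tools for computing a few eigenvalues of a large matrix. The two-sided Lanczos process \cite{Lan50} is one of the oldest of them. It applies to non-Hermitian matrices, and its cost per step does not grow with the number of steps. This paper is about how fast its eigenvalue approximations converge. We begin by saying what it computes. Write $\cK_k(A,b)=\mathrm{span}\{b,Ab,\dots,A^{k-1}b\}$.

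\begin{definition}
Let $A\in\C^{n\times n}$ and $b,u\in\C^n$. A \emph{Ritz pair} at step $k$ is a number $\theta$ together with a nonzero $y\in\cK_k(A,b)$ such that $u^TA^j(Ay-\theta y)=0$ for $0\le j<k$. The \emph{Ritz values} $\theta$ are the zeros, counted with multiplicity, of
$$\chi(\zeta)=\det\big[u^TA^{i+j}(A-\zeta)b\big]_{0\le i,j<k}.$$
\end{definition}

The process produces a $k\times k$ tridiagonal matrix whose eigenvalues are the Ritz values. Each step uses one product with $A$, one with $A^T$, and $O(n)$ further operations. It \emph{breaks down} if one of the Hankel determinants $\det[u^TA^{i+j}b]_{0\le i,j<m}$, $m\le k$, vanishes. The vector $u$ is the \emph{shadow vector}, and the user is free to choose it. We work in exact arithmetic throughout.

\begin{definition}
A shadow vector is \emph{Gaussian} if its entries are independent standard Gaussians, either all real or all complex, with $\E|u_i|^2=1$.
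\end{definition}

The Hermitian case with $u=\bar b$ is well understood. Kaniel \cite{Kan66}, Paige \cite{Pai71} and Saad \cite{Saa80} showed that an extreme eigenvalue is approximated to within the \emph{square} of the size of a polynomial that equals $1$ there and is small on the rest of the spectrum. Kuczy\'nski and Wo\'zniakowski \cite{KW92} analyzed random starting vectors. These arguments use the variational characterization of eigenvalues, which has no non-Hermitian counterpart.

Extending this theory has been a long-standing problem. The general estimates for oblique projection methods \cite{Saa11,Bea00} involve the norm of the oblique projector and the conditioning of the projected eigenvalue problem. The analysis of Ye \cite{Ye91} involves the computed tridiagonal matrices. None of these quantities is bounded in advance, and they can be arbitrarily large near a breakdown \cite{PTL85}; see also \cite{Cul96}. Joubert \cite{Jou92} showed that random vectors avoid exact breakdown, but this gives no rate. Even for orthogonal projections, the bound of Jia and Stewart \cite{JS01} for Ritz values takes a $k$-th root of the subspace error, and the Arnoldi process can produce arbitrary Ritz values \cite{DM12}. The convergence of Ritz values remains on a recent list of open questions \cite{Ams26}. To our knowledge, no a priori bound of Kaniel--Paige type was known for the two-sided process, even for normal matrices.

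\subsection{Main Results}

Throughout, $A=V\,\mathrm{diag}(\lambda_1,\dots,\lambda_n)V^{-1}$ is diagonalizable and $\kappa=\|V\|\|V^{-1}\|$, so that we may take $\kappa=1$ when $A$ is normal. Let $\nu$ be the dimension of $\mathrm{span}\{A^jb:j\ge0\}$. At step $\nu$ the Ritz values are exact eigenvalues, so only earlier steps are of interest. For a step $k$ and a failure probability $\delta\in(0,1)$, put
$$\Gamma=C\kappa k/\delta,$$
where $C$ is a sufficiently large absolute constant.

Fix an eigenvalue $\lambda$, and let $\gamma$ be its distance from the other eigenvalues. Write $b=x+c$, where $Ax=\lambda x$ and $c$ is a sum of eigenvectors for other eigenvalues. We assume $x\neq0$. The quantity that governs convergence is
$$\eta_k=\min_{\deg q<k,\ q(\lambda)=1}\frac{\|(A-\lambda)\,q(A)^2\,b\|}{\|x\|}.$$

\begin{thm}[Convergence of Ritz pairs]\label{th:main}
Let $1\le k<\nu$ and suppose that $\eta_k\le\gamma/\Gamma^5$. With probability at least $1-\delta$ over a Gaussian shadow vector, exactly one Ritz value $\theta$ at step $k$ lies within $\gamma/\Gamma^2$ of $\lambda$. It satisfies
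$$\Gamma^{-2}\,\eta_k\ \le\ |\theta-\lambda|\ \le\ \Gamma^{3}\,\eta_k,$$
and its Ritz vector $y$ can be scaled so that $\|y-x\|\le\Gamma^2\sqrt{\eta_k\|x\|\|c\|/\gamma}$.
\end{thm}

To compare with the Hermitian theory, let $E_m$ be the least possible value of $\max_{\lambda_i\ne\lambda}|q(\lambda_i)|$ over polynomials of degree at most $m$ with $q(\lambda)=1$. Expanding in eigenvectors gives $\eta_k\le\kappa E_{k-1}^2\|(A-\lambda)b\|/\|x\|$. The theorem therefore yields
\begin{equation}\label{eq:kp}
|\theta-\lambda|\ \le\ \Gamma^4\cdot\frac{\|(A-\lambda)b\|}{\|x\|}\cdot E_{k-1}^2 .
\end{equation}
This is the Kaniel--Paige rate, including the square. We point out three further features.
\begin{itemize}
\item The eigenvalue may lie inside the convex hull of the spectrum. Suppose the other eigenvalues lie in a compact set $\Omega\not\ni\lambda$ with connected complement. By Runge's theorem $E_m$ decays geometrically, at a rate depending only on $\Omega$ and $\lambda$. The number of steps needed is then logarithmic in the accuracy, in $\kappa$, and in $1/\delta$.
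\item The bound holds at each prescribed step, and not just along a subsequence. Replacing $\delta$ by $\delta/(2k^2)$ makes it hold simultaneously at all steps that satisfy the hypothesis.
\item The estimate is two-sided for every starting vector $b$. Up to powers of $\Gamma$, it gives the true error.
\end{itemize}

\paragraph{Spurious Ritz values.} Some Ritz values may be far from all eigenvalues. They are unlikely, however, to come close to any given point outside the spectrum.

\begin{thm}\label{th:spurious}
Let $1\le k\le\nu$, and let $\zeta_0$ be at distance $\gamma_0>0$ from the spectrum. With probability at least $1-\delta$ over a Gaussian shadow vector, no Ritz value at step $k$ lies within $\gamma_0/\Gamma^2$ of $\zeta_0$.
\end{thm}

\paragraph{Linear systems.} The biconjugate gradient method (BiCG) applies the same projection to a linear system with matrix $A$ \cite{Gre97}. If its initial error is $e_0$, its error at step $k$ is $e_k=p(A)e_0$, where $\deg p\le k$, $p(0)=1$, and $u^TA^je_k=0$ for $1\le j\le k$. As a by-product we obtain the usual eigenvalue bound for it.

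\begin{thm}\label{th:bicg}
Let $A$ be invertible and let $1\le k\le\dim\mathrm{span}\{A^je_0:j\ge0\}$. With probability at least $1-\delta$ over a Gaussian shadow vector,
$$\|e_k\|\le\Gamma^2\,\|e_0\|\min_{\deg q\le k,\ q(0)=1}\ \max_i|q(\lambda_i)|.$$
\end{thm}

\paragraph{Stability of random Hankel forms.} All three theorems come from one structural statement. Scale $V$ so that $\|V^{-1}\|=1$ and $\|V\|=\kappa$. For $r\in\C^n$ with $\beta=V^{-1}r$, define a symmetric bilinear form and a seminorm on polynomials by
$$B_r(f,g)=u^Tf(A)g(A)r,\qquad [f]_r=\Big(\sum_i|\beta_i|^2|f(\lambda_i)|^4\Big)^{1/4}.$$
Let $\cP$ be a finite-dimensional space of polynomials on which $[\cdot]_r$ is a norm. We call a bilinear form $a$ \emph{$M$-stable} on $\cP$ if
$$[f]_r\le M\max_{0\ne g\in\cP}\frac{|a(f,g)|}{[g]_r}\qquad\text{for all nonzero }f\in\cP.$$
This is the inf-sup condition of Babu\v{s}ka \cite{Bab71}.

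\begin{thm}\label{th:stable}
There is an absolute constant $C_1\ge1$ such that the following holds. If $[\cdot]_r$ is a norm on an $m$-dimensional space $\cP$ and $u$ is Gaussian, then $B_r$ is $(C_1m/\delta)$-stable on $\cP$ with probability at least $1-\delta$.
\end{thm}

\paragraph{Scope of the results.} Some restriction on $u$ is necessary. Let $A$ be diagonal with $n\ge2k$ distinct eigenvalues, and let $b$ be the all-ones vector. Given any distinct $\theta_1,\dots,\theta_k$, we can solve a Vandermonde system for $u$ so that $u^TA^jb=\sum_i\theta_i^j$ for all $j<2k$. The Ritz values at step $k$ are then the $\theta_i$.

Some dependence on $\kappa$ in Theorem~\ref{th:main} is also necessary. Take $A=0\oplus\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $b=(1,0,1)^T$, $\lambda=0$ and $k=2$. The polynomial $q=1-z$ gives $\eta_2=0$, while $\chi(0)=-u_2^2$ is almost surely nonzero. For diagonalizable perturbations of the second block, $\eta_2$ tends to zero but the error does not.

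We do not treat defective matrices or rounding errors, and we have not optimized the powers of $\Gamma$.

\paragraph{Related work on random test spaces.} Shao \cite{Sha26} recently stabilized the Rayleigh--Ritz procedure on a given subspace by testing against a Gaussian matrix. That is a different algorithm, which works with a stored basis of the subspace. In the Lanczos process all $k$ test vectors are generated from one random vector. This is what permits a three-term recurrence, and it also makes the test vectors strongly dependent. Sonneveld \cite{Son12} proposed a statistical model for linear solvers with random shadow vectors, based on a hypothesis about such dependent test vectors. We need no hypothesis of this kind.

\section{Proof Overview}

We first explain why stability implies Theorem~\ref{th:main}, and then why stability holds.

\subsection{From stability to Ritz values}

Shift $A$ so that $\lambda=0$, and put $r=Ab=Ac$ and $w=u^Tx$. Identify $f(A)b$ with the polynomial $f$. The Ritz values are the numbers $\zeta$ for which the form
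\begin{equation}\label{eq:pencil}
u^T(A-\zeta)f(A)g(A)b=B_r(f,g)-\zeta B_c(f,g)-\zeta w\,f(0)g(0)
\end{equation}
is degenerate on polynomials of degree less than $k$. The eigenvector $x$ appears only in the last term.

Suppose that $B_r$ is stable on the polynomials that vanish at $0$. For small $\zeta$ we can then eliminate these polynomials, which leaves a scalar equation $F(\zeta)=\zeta w$. The function $F$ is a bilinear expression in two polynomials, and each is nearly as small as any polynomial equal to $1$ at $0$. This is where the square comes from. Rouch\'e's theorem then locates one solution. The reduction follows the usual analysis of Galerkin eigenvalue approximations \cite{BO91}, in which stability is an assumption. Our main task is to prove it.

\subsection{Stability from the derivatives of a determinant}

Let $H(u)$ be the matrix of $B_r$ in a basis of $\cP$. Its determinant $D(u)$ is a polynomial of degree $m$ in $u$.

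\paragraph{First attempt: a lower bound on the determinant.} One could bound $|D(u)|$ from below by the Carbery--Wright inequality \cite{CW01} and then apply Cramer's rule. This loses a factor exponential in $m$. The convergence that we want to prove is itself only exponential, so such a loss is too large. It is also unclear which norm to use. Already for $k=1$, the cosine of the Euclidean angle between $b$ and $\bar u$ is typically of order $n^{-1/2}$.

\paragraph{Comparing the determinant with its derivatives.} We never bound $|D|$ itself. A polynomial at a Gaussian point is rarely much smaller than its gradient \cite{Kan14}, and the same holds for each derivative compared with the next \cite{KM22}. The loss in these comparisons is polynomial in the degree. Using two of them bounds the Hessian of $\log D$ by $O(m^2/\delta^2)$.

Now let $K(z,z')$ be the reproducing kernel of $B_r$ on $\cP$, which represents $H^{-1}$. In eigenvector coordinates, the Hessian of $\log D$ has entries
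$$-\beta_i\beta_j\,K(\lambda_i,\lambda_j)K(\lambda_j,\lambda_i).$$
A bound on such products would not normally control the individual factors. Here, however, the form is symmetric even though $A$ is not. Each entry is therefore a multiple of $K(\lambda_i,\lambda_j)^2$, and the Frobenius norm of the Hessian controls a weighted fourth-power sum of the values of $K$. This explains the norm $[\cdot]_r$, and stability follows from the reproducing property.

\section{Preliminaries}

Vector norms are Euclidean, and $\|\cdot\|_F$ is the Frobenius norm.

\medskip\noindent\textbf{The weighted norm.} The seminorm $[\cdot]_r$ is a weighted $\ell^4$ norm of the values of $f$ on the spectrum. It is a norm on polynomials of degree less than $m$ whenever $r$ has nonzero components for at least $m$ distinct eigenvalues.

\begin{prop}\label{pr:norm}
For all polynomials $f,g$:
\begin{enumerate}
\item[(a)] $[f]_r^2\le\|f(A)^2r\|\le\kappa[f]_r^2$;
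\item[(b)] $\|f(A)g(A)r\|\le\kappa[f]_r[g]_r$ and $\|f(A)r\|\le\kappa\|r\|^{1/2}[f]_r$;
\item[(c)] if $r=Ac$ and $c$ is a sum of eigenvectors with eigenvalues of modulus at least $\gamma$, then $[f]_c^2\le[f]_r^2/\gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
For every $v$ we have $\|V^{-1}v\|\le\|v\|\le\kappa\|V^{-1}v\|$. Since $[f]_r^2=\|V^{-1}f(A)^2r\|$, this gives (a). Cauchy--Schwarz gives $\sum_i|\beta_i|^2|f(\lambda_i)g(\lambda_i)|^2\le[f]_r^2[g]_r^2$, which is the first part of (b). For the second part take $g=1$ and use $[1]_r^2\le\|r\|$. For (c), the nonzero coordinates of $V^{-1}c$ are $\beta_i/\lambda_i$.
\end{proof}

\noindent\textbf{Gaussian vectors.} We use two elementary estimates.

\begin{prop}\label{pr:gauss}
Let $u$ be Gaussian.
\begin{enumerate}
\item[(a)] For a fixed subspace $\cK\subseteq\C^n$ of dimension at most $m$, with probability at least $1-\delta$ we have $|u^Tv|\le\sqrt{m/\delta}\,\|v\|$ for all $v\in\cK$.
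\item[(b)] For a fixed $x$, with probability at least $1-\delta$ we have $|u^Tx|\ge\delta\|x\|/2$.
\end{enumerate}
\end{prop}
\begin{proof}
If $v_1,v_2,\dots$ is an orthonormal basis of $\cK$, then $\E\sum_j|u^Tv_j|^2\le m$. Markov's inequality and Cauchy--Schwarz give (a). For (b), the real or the imaginary part of $u^Tx$ is a real Gaussian of variance at least $\|x\|^2/2$. We then use the upper bound on its density.
\end{proof}

\noindent\textbf{Absence of breakdown.} Let $f_1,\dots,f_m$ be a basis of $\cP$, and put $\phi(z)=(f_1(z),\dots,f_m(z))^T$ and $v=V^Tu$. The matrix of $B_r$ is the symmetric matrix
\begin{equation}\label{eq:H}
H=\sum_{i=1}^n v_i\beta_i\,\phi(\lambda_i)\phi(\lambda_i)^T.
\end{equation}

\begin{prop}\label{pr:nonzero}
If $[\cdot]_r$ is a norm on $\cP$, then $D=\det H$ is a nonzero homogeneous polynomial of degree $m$ in $u$.
\end{prop}
\begin{proof}
The vectors $\phi(\lambda_i)$ with $\beta_i\ne0$ span $\C^m$, since otherwise some nonzero $f\in\cP$ would have $[f]_r=0$. Choose $m$ of them that form a basis, and let $v$ be the indicator vector of their indices. Then $H$ is invertible.
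\end{proof}

A nonzero polynomial is almost surely nonzero at a real or complex Gaussian point. Taking $r=b$, we recover the fact that the process almost surely does not break down through step $\nu$ (cf.~\cite{Jou92}).

\medskip\noindent\textbf{Quasi-optimality.} The following consequence of stability is standard \cite{Bab71}.

\begin{prop}\label{pr:cea}
Let $a$ be a bilinear form on polynomials that is $M$-stable on $\cP_0$. Let $q$ satisfy $|a(q,g)|\le L[q]_r[g]_r$ for all $g\in\cP_0$. Then there is a unique $p\in q+\cP_0$ with $a(p,g)=0$ for all $g\in\cP_0$, and $[p]_r\le(1+ML)[q]_r$.
\end{prop}
\begin{proof}
Stability makes $a$ nondegenerate on $\cP_0$, so $p$ exists and is unique. As $a(p-q,g)=-a(q,g)$ for $g\in\cP_0$, stability gives $[p-q]_r\le ML[q]_r$.
\end{proof}

\section{Stability of random Hankel forms}

In this section we prove Theorem~\ref{th:stable}. The probabilistic input is the following lemma, in which $\nabla F$ denotes the Jacobian matrix.

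\begin{lem}\label{lm:growth}
There is an absolute constant $C_0$ such that, for every polynomial map $F:\C^n\to\C^N$ of degree at most $d$, every $s>0$, and Gaussian $u$,
$$\Pr\big(\|\nabla F(u)\|_F>s\|F(u)\|\big)\le C_0d/s.$$
\end{lem}

With $d^2$ in place of $d$, the scalar case is Kane's relative anti-concentration inequality \cite{Kan14}. The vector-valued case, and its use to compare successive derivatives, are due to Kelley and Meka \cite{KM22}. We prove the version with linear dependence on $d$ in Section~\ref{sec:growth}.

\begin{proof}[Proof of Theorem~\ref{th:stable} from Lemma~\ref{lm:growth}]
Let $s=2C_0m/\delta$. Apply the lemma to $D$ and to $\nabla D$, and use Proposition~\ref{pr:nonzero}. With probability at least $1-\delta$ we have
$$D\ne0,\qquad\|\nabla D\|\le s|D|,\qquad\|\nabla^2D\|_F\le s\|\nabla D\|,$$
where derivatives are taken in $u$. On this event the matrix $\nabla^2\log D=\nabla^2D/D-\nabla D\,\nabla D^T/D^2$ satisfies
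\begin{equation}\label{eq:hess}
\|\nabla^2\log D\|_F\le2s^2.
\end{equation}

Define $K(z,z')=\phi(z)^TH^{-1}\phi(z')$. This is symmetric in $z,z'$ because $H$ is symmetric. Differentiating $\log\det H$ with the help of \eqref{eq:H} gives
$$\frac{\partial\log D}{\partial v_i}=\beta_iK(\lambda_i,\lambda_i),\qquad
\frac{\partial^2\log D}{\partial v_i\,\partial v_j}=-\beta_i\beta_jK(\lambda_i,\lambda_j)^2.$$
Since $v=V^Tu$, the Hessian in $v$ equals $V^{-1}(\nabla^2\log D)(V^{-1})^T$. From \eqref{eq:hess} and $\|V^{-1}\|=1$ we get
\begin{equation}\label{eq:kernel}
\sum_{i,j}|\beta_i|^2|\beta_j|^2\,|K(\lambda_i,\lambda_j)|^4\le4s^4.
\end{equation}

Now let $f=\phi^T\alpha\in\cP$ and put $\sigma=\max_{0\ne g\in\cP}|B_r(f,g)|/[g]_r$. For each $z$, the polynomial $K(z,\cdot)$ lies in $\cP$, and
$$B_r\big(f,K(z,\cdot)\big)=\alpha^TH\,H^{-1}\phi(z)=f(z).$$
Hence $|f(\lambda_i)|\le\sigma\,[K(\lambda_i,\cdot)]_r$ for every $i$. Raise this to the fourth power, multiply by $|\beta_i|^2$, and sum over $i$. By \eqref{eq:kernel} we obtain $[f]_r^4\le4s^4\sigma^4$. Thus $B_r$ is $\sqrt2s$-stable on $\cP$.
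\end{proof}

\subsection{Proof of Lemma~\ref{lm:growth}}\label{sec:growth}

We combine Kane's restriction to a random circle \cite{Kan11,Kan14} with Kolmogorov's classical weak-type estimate for analytic functions of positive real part. We then pass to vectors by taking a random linear combination of the components, as in \cite{KM22}.

\begin{lem}\label{lm:circle}
Let $T$ be a complex trigonometric polynomial of degree at most $d$, and let $\varphi$ be uniform in $[0,2\pi]$. Then $\Pr(|T'(\varphi)|>s|T(\varphi)|)\le8d/s$ for all $s>0$.
\end{lem}
\begin{proof}
We may assume $T\not\equiv0$ and $s\ge2d$. With $z=e^{i\varphi}$, write $T=\alpha z^{-d}\prod_{j=1}^J(z-a_j)$, where $J\le2d$. Then
$$\frac{T'}{iT}=-d+\sum_j\frac z{z-a_j}=-d+\frac J2-\frac12G_1(z)+\frac12\overline{G_2(z)},$$
where
$$G_1(z)=\sum_{|a_j|\ge1}\frac{a_j+z}{a_j-z},\qquad G_2(z)=\sum_{|a_j|<1}\frac{1+\bar a_jz}{1-\bar a_jz}.$$
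Both functions are analytic with nonnegative real part in the open unit disc, and $G_1(0)+G_2(0)=J$. For $G\in\{G_1,G_2\}$ and $t>0$, the function $\mathrm{Re}\,\frac G{G+t}$ is bounded, harmonic and nonnegative in the disc. It is at least $1/2$ wherever $|G|\ge t$. The mean value property therefore gives $\Pr(|G(z)|\ge t)\le2G(0)/t$. Finally, $|T'/T|>s$ forces $\max(|G_1|,|G_2|)>s/2$, and this has probability at most $4J/s\le8d/s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:growth}]
If $u$ is complex, write $u=(g_1+ig_2)/\sqrt2$ with $g_1,g_2$ real. The Jacobian of $F$ with respect to $(g_1,g_2)$ has the same Frobenius norm as $\nabla F$. So it suffices to treat real $u$.

Let $u'$ be an independent copy of $u$, and let $P$ be a scalar polynomial of degree at most $d$. For each $\varphi$, the pair $(u\cos\varphi+u'\sin\varphi,\,-u\sin\varphi+u'\cos\varphi)$ has the same law as $(u,u')$. Applying Lemma~\ref{lm:circle} to $T(\varphi)=P(u\cos\varphi+u'\sin\varphi)$ and averaging gives
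\begin{equation}\label{eq:scalar}
\Pr\big(|\nabla P(u)\,u'|>s|P(u)|\big)\le8d/s.
\end{equation}

Let $h\in\R^N$ be a further independent standard Gaussian vector. Fix $u$, and put $W=\nabla F(u)$ and $Z=h^TWu'$. Then $\E|Z|^2=\|W\|_F^2$ and $\E|Z|^4\le9\|W\|_F^4$. By the Paley--Zygmund inequality, $|Z|\ge\|W\|_F/\sqrt2$ with probability at least $1/36$. By Markov's inequality, $|h^TF(u)|>12\|F(u)\|$ with probability at most $1/144$. So whenever $\|W\|_F>s\|F(u)\|$, we have $|Z|>(s/17)|h^TF(u)|$ with probability at least $1/48$ over $h$ and $u'$. On the other hand, \eqref{eq:scalar} for $P=h^TF$ bounds the overall probability of this last event by $8\cdot17\,d/s$. The lemma follows with $C_0=48\cdot8\cdot17$.
\end{proof}

\section{Convergence of Ritz values}

Replacing $A$ by $A-\lambda$ shifts the Ritz values and leaves the Ritz vectors unchanged, so we assume $\lambda=0$. Put $r=Ab=Ac$ and $w=u^Tx$, and abbreviate $[f]=[f]_r$. Let $\cP$ be the space of polynomials of degree less than $k$, and let $\cP_0=\{f\in\cP:f(0)=0\}$. The vector $r$ has nonzero components for $\nu-1\ge k$ distinct eigenvalues, so $[\cdot]$ is a norm on $\cP$. Let $q$ minimize $[q]$ over $1+\cP_0$, and put $\xi=[q]^2$. By Proposition~\ref{pr:norm}(a),
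\begin{equation}\label{eq:xi}
\eta_k\|x\|/\kappa\le\xi\le\eta_k\|x\|.
\end{equation}
The following deterministic statement is the quantitative form of Theorem~\ref{th:main}.

\begin{prop}\label{pr:det}
Let $M,L\ge1$ and suppose that
\begin{enumerate}
\item[(i)] $B_r$ is $M$-stable on $\cP$ and on $\cP_0$;
\item[(ii)] $|B_r(f,g)|\le L[f][g]$ and $|B_c(f,g)|\le(L/\gamma)[f][g]$ for all $f,g\in\cP$;
\item[(iii)] $16M^2L^3\xi<\gamma|w|$.
\end{enumerate}
Then $\chi$ has exactly one zero $\theta$ in the disc $|\zeta|\le\gamma/(2ML)$, and
$$\frac{\xi}{2M|w|}\le|\theta|\le\frac{6ML^2\xi}{|w|}.$$
Its Ritz vector is $p(A)b$ for a polynomial $p\in1+\cP_0$ with $[p]\le4ML\sqrt\xi$.
\end{prop}

We first derive the theorems of the introduction, and prove the proposition afterwards.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $M=5C_1k/\delta$ and $L=\kappa\sqrt{10k/\delta}$. By Theorem~\ref{th:stable} and Proposition~\ref{pr:gauss}, each of the following five events fails with probability at most $\delta/5$:
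\begin{itemize}
\item $B_r$ is $M$-stable on $\cP$;
\item $B_r$ is $M$-stable on $\cP_0$ (this is vacuous for $k=1$);
\item $|u^Tv|\le\sqrt{10k/\delta}\,\|v\|$ for all $v\in\cK_{2k}(A,c)$;
\item $|w|\le\sqrt{5/\delta}\,\|x\|$;
\item $|w|\ge\delta\|x\|/10$.
\end{itemize}
Assume that they all hold. The first two give (i). For $f,g\in\cP$, both $f(A)g(A)r$ and $f(A)g(A)c$ lie in $\cK_{2k}(A,c)$. So the third event and Proposition~\ref{pr:norm}(b),(c) give (ii). By \eqref{eq:xi} and the last event,
$$\frac{16M^2L^3\xi}{\gamma|w|}=O\big(\kappa^3k^{7/2}\delta^{-9/2}\big)\cdot\frac{\eta_k}{\gamma}.$$
This is less than $1$ when $\eta_k\le\gamma/\Gamma^5$ and $C$ is large, which gives (iii).

Proposition~\ref{pr:det} and \eqref{eq:xi} now yield
$$|\theta|\le O(\kappa^2k^2\delta^{-3})\,\eta_k\le\Gamma^3\eta_k,\qquad
|\theta|\ge\frac{\eta_k}{2\kappa M\sqrt{5/\delta}}\ge\frac{\eta_k}{\Gamma^2}.$$
Since $\Gamma^3\eta_k\le\gamma/\Gamma^2\le\gamma/(2ML)$, the Ritz value $\theta$ is the only one within $\gamma/\Gamma^2$ of $0$. Its Ritz vector is $y=p(A)b=x+p(A)c$. By Proposition~\ref{pr:norm}(b),(c),
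$$\|y-x\|\le\kappa\|c\|^{1/2}[p]_c\le4\kappa ML\sqrt{\|c\|\,\xi/\gamma}\le\Gamma^2\sqrt{\eta_k\|x\|\|c\|/\gamma}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spurious}]
Shift $A$ so that $\zeta_0=0$, and put $r=Ab$. Now $r$ has nonzero components for $\nu\ge k$ distinct eigenvalues, so $[\cdot]_r$ is a norm on $\cP$. Take $M$ and $L$ as above. With probability at least $1-\delta$, the form $B_r$ is $M$-stable on $\cP$, and $|B_b(f,g)|\le(L/\gamma_0)[f]_r[g]_r$ on $\cP$. Then $B_r-\zeta B_b$ is $2M$-stable on $\cP$ whenever $|\zeta|\le\gamma_0/(2ML)$. Its determinant in the monomial basis is $\chi(\zeta)$, which is therefore nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bicg}]
Take $r=e_0$, and let $\cP_0'$ be the span of $z,\dots,z^k$. No eigenvalue is zero, so $[\cdot]_r$ is a norm on $\cP_0'$. The BiCG polynomial is the $p\in1+\cP_0'$ with $B_r(p,g)=0$ for all $g\in\cP_0'$. Take $M$ and $L$ as above. With probability at least $1-\delta$, the form $B_r$ is $M$-stable on $\cP_0'$, and $|B_r(f,g)|\le L[f]_r[g]_r$ for all $f,g$ of degree at most $k$. For the latter we apply Proposition~\ref{pr:gauss}(a) to $\cK_{2k+1}(A,e_0)$. For any $q\in1+\cP_0'$, Propositions~\ref{pr:norm}(b) and \ref{pr:cea} then give
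$$\|e_k\|\le\kappa\|e_0\|^{1/2}[p]_r\le2\kappa ML\,\|e_0\|^{1/2}[q]_r\le\Gamma^2\|e_0\|\max_i|q(\lambda_i)|.\qedhere$$
\end{proof}

\subsection{Analysis of the projected eigenvalue problem}

\begin{proof}[Proof of Proposition~\ref{pr:det}]
Put $\rho=\gamma/(2ML)$ and $a_\zeta=B_r-\zeta B_c$. We proceed in three steps.

\medskip\noindent\textbf{Step 1: reduction to a scalar equation.} Let $|\zeta|\le\rho$. By (ii), $|\zeta B_c(f,g)|\le[f][g]/(2M)$ on $\cP$. Hence $a_\zeta$ is $2M$-stable on $\cP_0$, and $|a_\zeta(f,g)|\le\frac32L[f][g]$ on $\cP$. Proposition~\ref{pr:cea} provides a unique $p_\zeta\in1+\cP_0$ such that
\begin{equation}\label{eq:p}
a_\zeta(p_\zeta,g)=0\quad\text{for all }g\in\cP_0,\qquad [p_\zeta]\le4ML\sqrt\xi.
\end{equation}
Define $F(\zeta)=a_\zeta(p_\zeta,p_\zeta)$. By Cramer's rule, $F$ is a rational function with no pole in the closed disc. By \eqref{eq:p},
\begin{equation}\label{eq:F}
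a_\zeta(p_\zeta,g)=g(0)F(\zeta)\qquad\text{for all }g\in\cP.
\end{equation}
Taking $g=q$ gives $|F(\zeta)|\le6ML^2\xi$.

The number $\chi(\zeta)$ is the determinant of the symmetric form \eqref{eq:pencil} in the basis $1,z,\dots,z^{k-1}$. Replacing $1$ by $p_\zeta$ does not change the determinant, and it makes the matrix block diagonal. Therefore
$$\chi(\zeta)=\big(F(\zeta)-\zeta w\big)\cdot\det\big[a_\zeta(z^i,z^j)\big]_{1\le i,j<k}.$$
The second factor has no zero in the disc. At a zero $\theta$ of the first factor, the kernel of the form is spanned by $p_\theta$, so the Ritz vector is $p_\theta(A)b$.

\medskip\noindent\textbf{Step 2: the upper bound.} On the circle $|\zeta|=\rho$, hypothesis (iii) gives
$$|F(\zeta)|\le6ML^2\xi=\frac{12M^2L^3\xi}{\gamma}\,\rho<|\zeta w|.$$
By Rouch\'e's theorem, $F(\zeta)-\zeta w$ has exactly one zero $\theta$ in the disc, counted with multiplicity. It satisfies $|\theta|=|F(\theta)|/|w|\le6ML^2\xi/|w|$.

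\medskip\noindent\textbf{Step 3: the lower bound.} By \eqref{eq:F} and symmetry, $F(\theta)=a_\theta(p_\theta,p_0)$ and $F(0)=B_r(p_\theta,p_0)$. Hence
$$F(0)=F(\theta)+\theta B_c(p_\theta,p_0)=\theta\big(w+B_c(p_\theta,p_0)\big).$$
By (ii), \eqref{eq:p} and (iii), we have $|B_c(p_\theta,p_0)|\le16M^2L^3\xi/\gamma<|w|$. So $|F(0)|\le2|\theta||w|$.

The minimality of $q$ implies $[g]\ge|g(0)|\sqrt\xi$ for every $g\in\cP$. Now use the stability of $B_r$ on all of $\cP$, together with \eqref{eq:F} at $\zeta=0$:
$$\sqrt\xi\le[p_0]\le M\max_{0\ne g\in\cP}\frac{|g(0)|\,|F(0)|}{[g]}\le\frac{M|F(0)|}{\sqrt\xi}.$$
Thus $\xi\le M|F(0)|\le2M|\theta||w|$, which completes the proof.
\end{proof}

\end{document}
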